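\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\def\a{{\alpha}}
\def\l{{\lambda}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\CT{{\mathcal T}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\lb{{\boldsymbol{\lambda}}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{An integral identity on the simplex by one differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For positive $\lambda_1,\ldots,\lambda_d$, a short proof is given of the identity
\[
 \prod_{i=1}^d \frac{1}{(1-rx_i)^{\lambda_i}}
 = \frac{\Gamma(|\boldsymbol{\lambda}|)}{\prod_{i=1}^d\Gamma(\lambda_i)}
 \int_{\mathcal{T}^d}\frac{1}{(1-r\langle x,u\rangle)^{|\boldsymbol{\lambda}|}}
 \prod_{i=1}^d u_i^{\lambda_i-1}\,du
\]
on the whole range $r|x_i|\le 1$. Once the gamma factors are suitably placed, a partial derivative acts on
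either side by adding $1$ to one of the $\lambda_i$. This reduces the identity to its value at the origin,
with no series to expand and no Jacobian to compute.
\end{abstract}

\maketitle

\section{Introduction}

For $y\in\RR^d$ write $|y|:=y_1+\cdots+y_d$, and let
$$
   \CT^d:=\{u\in\RR^d: u_1\ge0,\ldots,u_d\ge 0,\ |u|=1\}.
$$
Integrals over this simplex are taken with respect to $du=du_1\cdots du_{d-1}$, where
$u_d=1-u_1-\cdots-u_{d-1}$. We put $\la z,u\ra:=z_1u_1+\cdots+z_du_d$ for real or complex $z$.
Our subject is the following identity, which is the main theorem of Xu \cite{Xu}.

\begin{thm}\label{thm:main}
Fix an integer $d\ge2$ and a vector $\lb=(\l_1,\ldots,\l_d)$ of positive numbers. If $x\in\RR^d$ and
$r\ge0$ satisfy $r|x_i|\le1$ for every $i$, then
\begin{equation}\label{eq:main}
 \prod_{i=1}^d \frac{1}{(1-rx_i)^{\l_i}}
 = \frac{\Gamma(|\lb|)}{\prod_{i=1}^d\Gamma(\l_i)}
 \int_{\CT^d}\frac{1}{(1-r\la x,u\ra)^{|\lb|}}\prod_{i=1}^d u_i^{\l_i-1}\,du .
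\end{equation}
\end{thm}

The hypothesis allows $rx_i=1$. We read $1/0$ as $+\infty$, so that in this case the theorem asserts the
divergence of the integral.

Xu derives from \eqref{eq:main} relations between Gegenbauer polynomials of different indices, and closed
formulas for reproducing kernels on the cube and the ball. The identity itself is classical. It follows from
Lauricella's integrals for the function $F_D$ (see \cite[Section 2]{LR}), and it belongs to Carlson's theory of
Dirichlet averages \cite[Section 6.6]{Car}. Probabilists use it as a property of the Dirichlet distribution
\cite{CL,LP}, and physicists know it as the Feynman parameter formula \cite{KCL,PS}.

We know of four earlier proofs. The first, due to Van Assche and printed in \cite{Xu}, expands the integrand
in a multinomial series, integrates each term, and sums the result as a product of binomial series.
The second, in the appendix of \cite{Xu}, obtains the case $d=2$ from an addition formula and continues by
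induction. The third makes the projective substitution $v_i=a_iu_i/\la a,u\ra$, where $a_i=1-rx_i$, and computes its
Jacobian; this substitution underlies Savage's generalization of the Dirichlet distribution (see \cite{Dic}).
The fourth, which goes back to Schwinger (see \cite{Sha}), writes a product of gamma integrals in
polar coordinates on $[0,\infty)^d$. We regard it as the simplest of the four.

The proof below treats all $\lb$ at once. The derivatives of the identity are again instances of the identity,
so it is enough to know it at $r=0$, where it is Dirichlet's integral. The first three proofs rely on
that integral as well. Beyond it, the only calculation we need is the derivative of a power. In contrast to
Schwinger's proof, there is no auxiliary integral over an unbounded region and no passage to new
coordinates.

This is the sense in which the proof is simpler, and the claim has a limit. We use the identity theorem for
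holomorphic functions, and we start from Euler's beta integral. If only the definition of $\Gamma$ may be
assumed, then Schwinger's argument is shorter, because it proves the beta integral along the way. By that
measure we have not improved on it.

Section 2 contains the proof and identifies the sources of its ingredients. Schwinger's argument is recalled in
the appendix so that the two can be compared.

\section{Proof of Theorem \ref{thm:main}}

The one evaluation that we quote is Euler's beta integral \cite[Theorem 1.1.4]{AAR},
$$
  \int_0^c t^{p-1}(c-t)^{q-1}\,dt=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)}\,c^{\,p+q-1},\qquad p,q,c>0 .
$$
Iterating it gives Dirichlet's integral
\begin{equation}\label{eq:Dir}
  \Gamma(|\lb|)\int_{\CT^d}\prod_{i=1}^d u_i^{\l_i-1}\,du=\prod_{i=1}^d\Gamma(\l_i).
\end{equation}
Indeed, $d=2$ is the case $c=1$. For $d>2$, integrating out $u_{d-1}$ with $c=1-u_1-\cdots-u_{d-2}$
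turns \eqref{eq:Dir} into the same formula for the $d-1$ parameters $\l_1,\ldots,\l_{d-2},\l_{d-1}+\l_d$.

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}}.
On the convex domain $\Omega:=\{z\in\CC^d:\Re z_i<1,\ 1\le i\le d\}$ define, with principal powers,
$$
  E_\lb(z):=\prod_{i=1}^d\frac{\Gamma(\l_i)}{(1-z_i)^{\l_i}}
   -\int_{\CT^d}\frac{\Gamma(|\lb|)}{(1-\la z,u\ra)^{|\lb|}}\prod_{i=1}^d u_i^{\l_i-1}\,du .
$$
Since $\Re(1-\la z,u\ra)\ge\min_i(1-\Re z_i)>0$ for $u\in\CT^d$, the function $E_\lb$ is holomorphic and may be
differentiated under the integral sign. Apply
$$
   \frac{d}{dw}\,\frac{\Gamma(\nu)}{(1-w)^{\nu}}=\frac{\Gamma(\nu+1)}{(1-w)^{\nu+1}}
$$
to both terms. In the second term the chain rule supplies a factor $u_j$, which raises
$u_j^{\l_j-1}$ to $u_j^{\l_j}$. Hence, with $e_j$ the $j$-th unit vector,
\begin{equation}\label{eq:shift}
   \frac{\partial E_\lb}{\partial z_j}=E_{\lb+e_j}.
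\end{equation}
By \eqref{eq:shift} and \eqref{eq:Dir}, $\partial^\a E_\lb(0)=E_{\lb+\a}(0)=0$ for every multi-index $\a$.
Therefore $E_\lb=0$ on $\Omega$.

If all $rx_i<1$, then \eqref{eq:main} is the equation $E_\lb(rx)=0$. If some $rx_i=1$, take
$z_j=rx_j-\varepsilon$ for all $j$, so that $1-\la z,u\ra=1-r\la x,u\ra+\varepsilon$, and let
$\varepsilon\downarrow0$. Monotone convergence gives \eqref{eq:main} with both sides equal to $+\infty$.
\qed

\medskip

The argument never uses the bound $rx_i\ge-1$, and it proves the identity for every complex
point $z=rx$ of $\Omega$.

The ingredients are not new. The rule \eqref{eq:shift} for the integral term is a case of Carlson's
differentiation formula for Dirichlet averages \cite[Chapter 5]{Car}. Differentiation is also the usual way to
raise an integer exponent in the Feynman parameter formula \cite[Section 6.3]{PS}. We have not found
\eqref{eq:shift} used, as it is here, to reduce the whole identity to $r=0$.

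The closest earlier proof is that of Van Assche, which also rests on the fact that the Taylor
coefficients of the integral are Dirichlet integrals. There the coefficients are computed and then summed, for
$r|x_i|<1$. The relation \eqref{eq:shift} shows that they agree on the two sides without computing them. This
removes the multinomial theorem, the termwise integration, the cancellation of Pochhammer symbols
and the binomial theorem.

\section*{Appendix. The classical proof of Theorem \ref{thm:main}}

The following is Schwinger's argument; see \cite{Sha} for the case $\l_1=\cdots=\l_d=1$. It is not used above.
Put $a_i=1-rx_i\ge0$, so that $\la a,u\ra=1-r\la x,u\ra$ on $\CT^d$. For $\nu>0$ and $b\ge0$ we have
$\int_0^\infty e^{-bs}s^{\nu-1}ds=\Gamma(\nu)b^{-\nu}$. The substitution $t=su$, with $s>0$ and $u\in\CT^d$,
has $dt=s^{d-1}ds\,du$. By Tonelli's theorem,
\begin{align*}
 \prod_{i=1}^d\frac{\Gamma(\l_i)}{a_i^{\l_i}}
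  &=\int_{[0,\infty)^d}e^{-\la a,t\ra}\prod_{i=1}^d t_i^{\l_i-1}\,dt \\
  &=\int_{\CT^d}\int_0^\infty e^{-s\la a,u\ra}s^{|\lb|-1}\,ds\,\prod_{i=1}^d u_i^{\l_i-1}\,du
   =\int_{\CT^d}\frac{\Gamma(|\lb|)}{\la a,u\ra^{|\lb|}}\prod_{i=1}^d u_i^{\l_i-1}\,du ,
\end{align*}
which is \eqref{eq:main}.

\end{document}
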